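\documentclass[11pt, a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{On the vector fields for which Forelli's theorem holds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a holomorphic vector field with an isolated zero at the origin.
We ask when every function that is smooth at the origin and holomorphic
along the integral curves of $X$ is holomorphic near the origin. In
dimension two we give the complete answer: this happens exactly when the
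reduction of singularities of $X$ contains a dicritical component, a node
or a saddle-node. In every dimension, we extend the theorem of Joo, Kim
and Schmalz on aligned fields to saddle-nodes, and we prove its converse
for all fields with invertible linear part.
\end{abstract}
\maketitle

\section{Introduction}

Write $F\in\mathcal C^\infty(0)$ if, for each $k$, the function $F$ is of
class $\mathcal C^k$ on some neighborhood of the origin. Our starting point
is the following criterion for complex analyticity.

\begin{thm}[Forelli \cite{For}, Stoll \cite{Stoll}]
Let $F\in\mathcal C^\infty(0)$ be defined on the unit ball of $\CC^n$.
If the restriction of $F$ to each complex line through $0$ is holomorphic,
then $F$ is holomorphic.
\end{thm}

The lines have been replaced by other curves in two ways. Chirka
\cite{Chirka}, Joo, Kim and Schmalz \cite{JKS13}, and Cho and Kim \cite{CK}
treated families of holomorphic discs meeting transversally at the origin.
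Kim, Poletsky and Schmalz \cite{KPS} viewed the lines as the integral
curves of the Euler field and considered other vector fields.

Let $X$ be a holomorphic vector field near $0\in\CC^n$, $n\ge2$. A function
$F$ of class $\mathcal C^1$ is holomorphic along the integral curves of $X$
precisely when $\overline XF=0$. We call $X$ a \emph{Forelli field} if every
$F\in\mathcal C^\infty(0)$ satisfying $\overline XF=0$ near $0$ is
holomorphic near $0$. The problem posed in \cite{JKS} then reads:
\medskip

\begin{quote}
\textbf{Question.} \emph{Which holomorphic vector fields with an isolated
zero at the origin are Forelli fields?}
\end{quote}
\medskip

The field $X$ is \emph{aligned} if the eigenvalues of its linear part
$dX(0)$ are nonzero and have positive ratios.

\begin{thm}[Joo-Kim-Schmalz \cite{JKS}; \cite{KPS} for diagonalizable fields]
\label{jks}
Every aligned field is a Forelli field.
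\end{thm}

These papers also give counterexamples for non-aligned fields that are
contracting, or linear and diagonal. Cho \cite{Cho} later showed that, for
a diagonalizable aligned field, suitable subfamilies of the integral curves
suffice; see the survey \cite{Cho2}. These results do not cover fields
with a zero eigenvalue, nor the non-linearizable fields in the Siegel
domain. Our first theorem concerns both kinds.

\begin{thm}\label{alldim}
Let $X$ have an isolated zero at $0\in\CC^n$.
\begin{itemize}
\item[(1)] If $0$ is at most a simple eigenvalue of $dX(0)$, and the
nonzero eigenvalues have positive ratios, then $X$ is a Forelli field.
\item[(2)] If $dX(0)$ is invertible and $X$ is not aligned, then there is
a $\mathcal C^\infty$ solution of $\overline XF=0$ near $0$ which is flat at
$0$ and does not vanish identically on any neighborhood of $0$. In
particular $X$ is not a Forelli field.
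\end{itemize}
\end{thm}

Thus contraction is not needed. For example, the saddle-node
$z^2\pa_z+(w-z)\pa_w$, whose formal center manifold diverges, is a Forelli
field.

In dimension two we answer the Question with no assumption on the linear
part: \emph{$X$ is a Forelli field if and only if its reduction of
singularities contains a dicritical component, a node or a saddle-node.}
The terminology and the precise statement, Theorem \ref{main}, are in the
next section. For $n\ge3$ our answer is not complete. It leaves open the
fields with non-invertible linear part that are not covered by
Theorem \ref{alldim}(1).

\section{Forelli fields, reduced singularities and Main Theorem}

\subsection{Forelli fields}
The Forelli property is unchanged by a holomorphic change of coordinates,
or by multiplying $X$ by a unit. It is local, but it has the usual global
consequence: a function on a domain that is holomorphic near $0$ and along
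all integral curves is holomorphic on the union of the integral curves
meeting a neighborhood of $0$ \cite[Lemma 6.1]{KPS}. We need only an easy
case of this.

\begin{lem}\label{prop}
Let $F\in\mathcal C^2(\Omega)$ satisfy $\overline XF=0$. If $F$ is
holomorphic near one point of a nonconstant integral curve of $X$ in
$\Omega$, then it is holomorphic near each point of that curve.
\end{lem}

\begin{proof}
In a flow box with $X=\pa/\pa\zeta$ and transverse coordinates $t_j$, the
functions $\pa F/\pa\bar t_j$ are holomorphic in $\zeta$. Apply the
identity theorem.
\end{proof}

All our counterexamples will be completed by the next observation.

\begin{lem}\label{baire}
Let $U$ be an open neighborhood of $0$, and let $\mathcal K$ be the space
of $F\in\mathcal C^\infty(U)$ that are flat at $0$ and satisfy
$\overline XF=0$. Suppose that $q_j\to0$ and that, for each $j$, some
element of $\mathcal K$ is nonzero at $q_j$. Then some $F\in\mathcal K$ is
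nonzero at every $q_j$. This $F$ is not holomorphic near $0$.
\end{lem}

\begin{proof}
The sets $\{F(q_j)\ne0\}$ are open and dense in the Fr\'echet space
$\mathcal K$, so Baire's theorem applies. A flat holomorphic germ is zero.
\end{proof}

We also use the holomorphic strong unstable manifold theorem
(see \cite{Ruelle}, \cite[\S7]{IY}): there is an $X$-invariant complex
submanifold through $0$, tangent to the sum of the generalized eigenspaces
of $dX(0)$ whose eigenvalues have positive real part. The letters $C$ and
$c$ denote positive constants which may change from line to line.

\subsection{Reduction of singularities}
Let $n=2$. By Seidenberg's theorem (\cite{Sei}; see \cite{MM},
\cite[\S8]{IY}), there is a composition $\pi$ of finitely many, and at
least one, point blow-ups with the following properties. The divisor
$E=\pi^{-1}(0)$ is connected and has normal crossings. Each component of $E$
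is either invariant under the lifted foliation, or transverse to it
everywhere and free of singular points; in the second case it is called
\emph{dicritical}. At each singular point, the lifted foliation is generated
by a vector field $Y$ with an isolated zero and eigenvalues $1,\lambda$,
where $\lambda$ is not a positive rational number.

We call such a $\pi$ a \emph{reduction} of $X$. A singular point is a
\emph{node} if $\lambda>0$, and a \emph{saddle-node} if $\lambda=0$. At the
other singular points exactly two invariant curves meet, and in suitable
coordinates one may take
\begin{equation}\label{corner}
Y=x\pa_x+a(x,y)\,y\pa_y,\qquad a(0,0)=\lambda\in\CC\setminus[0,\infty).
\end{equation}

\subsection{Statement of Main Theorem}

\begin{thm}\label{main}
Let $X$ have an isolated zero at $0\in\CC^2$, and let $\pi$ be a reduction
of $X$. The following are equivalent:
\begin{itemize}
\item[(a)] $X$ is a Forelli field.
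\item[(b)] Every $\mathcal C^\infty$ solution of $\overline XF=0$ near $0$
that is flat at $0$ vanishes near $0$.
\item[(c)] $\pi$ has a dicritical component, a node or a saddle-node.
\end{itemize}
\end{thm}

\begin{exa}
Let $\ell_1,\dots,\ell_d$, $d\ge3$, be pairwise independent linear forms,
and let $\mu_j\ne0$ satisfy $\sum\mu_j=1$. Write
$\ell_1\cdots\ell_d\sum\mu_j\,d\ell_j/\ell_j=P\,dz+Q\,dw$. The field
$X=Q\pa_z-P\pa_w$ has an isolated zero and no linear part. One blow-up
produces $d$ linear singularities with $\lambda=-1/\mu_j$. Those with
$\lambda$ positive and rational lead to dicritical components. Hence $X$
is a Forelli field if and only if some $\mu_j$ is a negative real number.
\end{exa}

Sections \ref{sformal}--\ref{ssn} prove Theorem \ref{alldim}(1).
Sections \ref{snd} and \ref{stwo} construct the counterexamples, and
Section \ref{smain} completes the proof of Theorem \ref{main}.

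\section{A formal power series analysis}\label{sformal}

We first normalize the fields of Theorem \ref{alldim}(1) that are not
already covered by Theorem \ref{jks}.

\begin{lem}\label{normal}
Let $X$ satisfy the hypotheses of Theorem \ref{alldim}(1), with $dX(0)$ not
invertible. After multiplication by a unit, and in suitable coordinates
$(x,y)\in\CC\times\CC^{n-1}$,
\begin{equation}\label{sn}
X=x^{p+1}\pa_x+f(x,y)\cdot\pa_y ,
\end{equation}
where $p\ge1$, $f(0,0)=0$, and $A=\pa_yf(0,0)$ has positive eigenvalues.
\end{lem}

\begin{proof}
Multiply $X$ by a constant to make its nonzero eigenvalues positive, and
let $\{x=0\}$ be the strong unstable manifold. Then $Xx=x^ka(x,y)$ with
$k=1$ and $a(0,0)=0$.

Suppose that this holds for some $k\ge1$. Let $\varphi_t$ be the real-time
flow of $X$ on $\{x=0\}$. It contracts exponentially as $t\to-\infty$, so
$h(y)=-\int_{-\infty}^0a(0,\varphi_t(y))\,dt$ is holomorphic, and $a+Xh=0$
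on $\{x=0\}$. The new coordinate $x'=x\exp(x^{k-1}h)$ satisfies
$$
Xx'=x'\big(x^{k-1}(a+Xh)+(k-1)x^{2k-2}ah\big),
$$
which is divisible by $x^{k+1}$.

The equations $Xy_j=0$ define a smooth curve transverse to $\{x=0\}$, and
the order of $Xx$ on this curve is the Milnor number of $X$. This number is
finite and independent of the coordinates, so the process stops. We reach
$Xx=x^{p+1}a$ with $a(0,0)\ne0$. Rescale $x$ so that $a(0,0)=1$, and divide
$X$ by $a$.
\end{proof}

Since $A$ is invertible, the equation $x^{p+1}y'=f(x,y)$ has a unique formal
solution $\hat y(x)$ with $\hat y(0)=0$.

\begin{prop}\label{formal}
Suppose that $X$ has the form \eqref{sn}, or that $n=2$ and a reduction of
$X$ has a dicritical component. If $F\in\mathcal C^\infty(0)$ and
$\overline XF=0$, then the Taylor series of $F$ at $0$ contains no conjugate
variables.
\end{prop}

\begin{proof}
Write the series as $\sum_\alpha z^\alpha\overline{g_\alpha(z)}$ with
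$g_\alpha\in\CC[[z]]$. Then $Xg_\alpha=0$. So it suffices to show that
$g=0$ whenever $g\in\CC[[z]]$, $g(0)=0$ and $Xg=0$.

In the first case, suppose that $g=x^kg_k(y)+O(x^{k+1})$ with $g_k\ne0$. Then
$f(0,y)\cdot\pa_yg_k=0$. The operator $Ay\cdot\pa_y$ has positive eigenvalues
on homogeneous polynomials of positive degree. Hence $g_k$ is a nonzero
constant, and $k\ge1$. Thus $g(x,\hat y(x))=g_kx^k+\cdots$ is nonconstant,
whereas $Xg=0$ says that its derivative vanishes.

In the second case, choose coordinates at a point of the dicritical
component in which the component is $\{x=0\}$ and the foliation is
generated by $\pa_x$. The series $g\circ\pi$ is independent of $x$ and
vanishes for $x=0$, so it is zero. Composition with a blow-up
$(x,y)\mapsto(x,xy)$ is injective on formal series. Hence $g=0$.
\end{proof}

\section{A uniqueness theorem}

The formal curve $\hat y$ may diverge. It is then represented only by a
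family of curves over sectors, and we need an identity theorem for such
families. The passage from flatness to exponential decay in the proof
below adapts the Ramis-Sibuya argument \cite{RS} to non-holomorphic functions.

\begin{prop}\label{unique}
Let $k\ge1$, and let $S_1,\dots,S_m$ be open sectors with vertex $0$ and
openings in $(\pi/k,2\pi)$ that cover a punctured disc in the $t$-plane. Let
$C_\nu$ be holomorphic $l\times l$ matrices on $S_\nu$, all having the same
formal Laurent series $\hat C$ as asymptotic expansion at $0$. Suppose that
$G_\nu\in\mathcal C^1(S_\nu,\CC^l)$ satisfy
\begin{itemize}
\item[(1)] $\pa G_\nu/\pa\bar t=\overline{C_\nu}\,G_\nu$;
\item[(2)] $G_\nu=O(|t|^N)$ for every $N$;
\item[(3)] $G_\nu-G_{\nu'}=O(e^{-c/|t|^k})$ on $S_\nu\cap S_{\nu'}$.
\end{itemize}
Then each $G_\nu$ vanishes near the vertex.
\end{prop}

\begin{proof}
The hypotheses survive a substitution $t\mapsto t^d$, with $k$ replaced by
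$kd$. After such a substitution, the formal Hukuhara-Turrittin theorem
(see \cite{Balser}, \cite{Wasow}) gives an invertible formal Laurent matrix
$\hat T$ with
$$
\hat T^{-1}\hat C\hat T-\hat T^{-1}\hat T'=Q'+J/t .
$$
Here $J$ is a constant block diagonal matrix, and $Q$ is a polynomial in
$1/t$ that is scalar on each block. For a sufficiently long truncation $T$
of $\hat T$ we have $T^{-1}C_\nu T-T^{-1}T'=Q'+J/t+R_\nu$, where $R_\nu$
vanishes to any prescribed finite order. Put
$$
u_\nu=|t|^{-2\bar J}e^{Q-\bar Q}\,\overline T^{\,-1}G_\nu .
$$
The matrix $e^{Q-\bar Q}$ is unitary. The other two factors are single
valued and, like their inverses, grow at most like a power of $1/|t|$. So the
$u_\nu$ satisfy (2) and (3), and
$$
\pa u_\nu/\pa\bar t=a_\nu u_\nu,\qquad
a_\nu=|t|^{-2\bar J}e^{Q-\bar Q}\,\overline{R_\nu}\,e^{\bar Q-Q}|t|^{2\bar J}.
$$
We choose $T$ so that the $a_\nu$ are bounded.
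\medskip

\noindent\textbf{Claim.} \emph{$u_\nu=O(e^{-c/|t|^k})$ for some $c>0$.}
\smallskip

Let $u=\sum\chi_\nu u_\nu$, where $\chi_\nu(\arg t)$ is a partition of unity
subordinate to the sectors. Then $u$ satisfies (2), each $u-u_\nu$ is
$O(e^{-c/|t|^k})$, and
$$
|\pa u/\pa\bar t|\le C|u|+Ce^{-c/|t|^k}.
$$
Let $\mathcal T$ be the Cauchy transform on the disc $|t|\le\rho$; its norm on
$L^\infty$ is at most $2\rho$. For $v=u/t^N$, the function
$v-\mathcal T(\pa v/\pa\bar t)$ is bounded and holomorphic. The maximum
principle gives
$$
\sup|v|\le C\rho^{-N}+4\rho C\Big(\sup|v|+\sup_t|t|^{-N}e^{-c/|t|^k}\Big).
$$
Fix $\rho$ with $4\rho C\le1/2$. It follows that
$|u(t)|\le C_1(C_1N^{1/k}|t|)^N$ for all $N\ge1$, with $C_1$ independent of
$N$. Taking for $N$ the integer part of $(eC_1|t|)^{-k}$ proves the Claim.
\medskip

Extend $a_\nu$ by zero outside $S_\nu$. For small $\rho$, a Neumann series
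gives a matrix $\Phi=I+\mathcal T(a_\nu\Phi)$ with $\|\Phi-I\|\le1/2$. Then
$\Phi^{-1}u_\nu$ is holomorphic and $O(e^{-c/|t|^k})$ on a sector of opening
greater than $\pi/k$. It vanishes by the Phragm\'en-Lindel\"of theorem.
\end{proof}

We also recall a classical fact.

\begin{lem}\label{half}
Let $H$ be bounded and holomorphic on $\Re\omega>0$. If
$H(\omega)=O(e^{-N\omega})$ on the positive real axis for every $N$, then
$H\equiv0$.
\end{lem}

\begin{proof}
By the Phragm\'en-Lindel\"of theorem in the two quadrants,
$He^{N\omega}$ is bounded. Hence $|He^{N\omega}|\le\sup|H|$. Let
$N\to\infty$.
\end{proof}

\section{Proof of Theorem \ref{alldim}(1)}\label{ssn}

By Theorem \ref{jks} and Lemma \ref{normal}, we may assume \eqref{sn}. Let
$F\in\mathcal C^\infty(0)$ satisfy $\overline XF=0$. In the time variable
$\zeta=-1/(px^p)$, the integral curves off $\{x=0\}$ are the solutions of
\begin{equation}\label{ode}
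dy/d\zeta=f(x,y).
\end{equation}
After a linear change of $y$, we have $A=\Lambda+A'$, with $\Lambda$ positive
diagonal and $A'$ strictly upper triangular and small. Put $g=f-Ay$. Choose
$c_0>0$, then $r$, then $r'$, so that $F$ is $\mathcal C^2$ near
$\Delta=\{|x|\le r',\ |y|\le r\}$ and
$$
\Re\langle e^{i\varphi}Ay,y\rangle\ge2c_0|y|^2\quad(|\varphi|\le3\pi/8),
\qquad \|\pa_yg\|\le c_0,\quad |f(x,0)|<c_0r\ \text{ on }\Delta .
$$
For $|\varphi|\le 3\pi/8$ these inequalities have two consequences, valid
while $|x|\le r'$.
\begin{itemize}
\item[(E)] As $\zeta$ moves in the direction $e^{i\varphi}$, two solutions in
$\Delta$ separate at exponential rate at least $c_0$.
\item[(C)] As $\zeta$ moves in the direction $-e^{i\varphi}$, solutions
remain in $\Delta$ and approach each other at exponential rate at least $c_0$.
\end{itemize}

\subsection{Center manifolds over sectors}
Cover a small punctured $x$-disc by $2p$ sectors $S_\nu$, each of which is
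mapped bijectively by $\zeta$ onto one of the regions
$$
\{|\zeta|>R,\ |\arg\zeta\mp\pi/2|<5\pi/8\}.
$$
Their opening is $5\pi/(4p)$. Take $\varphi=\pm3\pi/8$ accordingly. For
$\zeta$ in the region, the ray $\zeta_s=\zeta+se^{i\varphi}$, $s\ge0$, stays
in the same angular range, and $|\zeta_s|\ge|\zeta|/\sqrt2$. On the union of
these rays, consider the equation
$$
y(\zeta)=-\int_0^\infty e^{i\varphi}\exp(-se^{i\varphi}A)\,
g\big(x(\zeta_s),y(\zeta_s)\big)\,ds .
$$
For large $R$, the right side is a contraction of the set of holomorphic maps
bounded by $r$. Its fixed point is a solution $y_\nu(x)$ of \eqref{ode} over
$S_\nu$.

Let $w$ be the difference between $y_\nu$ and a truncation of $\hat y$ that
solves \eqref{ode} up to $O(x^N)$. Along the ray $\zeta_s$ we have
$d|w|/ds\ge c_0|w|-C|x(\zeta)|^N$. As $w$ is bounded, $w=O(|x|^N)$. So every
$y_\nu$ has the asymptotic expansion $\hat y$.

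The sectors overlap where $|\arg(\pm\zeta)|<\pi/8$. Follow radial rays to
infinity. By (E), the two solutions agree on an overlap about the positive
axis. By (C), they differ by $O(e^{-c|\zeta|})=O(e^{-c/|x|^p})$ on an overlap
about the negative axis.

\subsection{Flatness along the center manifolds}
We claim that, for all $\alpha$ and all $\beta\ne0$,
\begin{equation}\label{jets}
\pa_y^\alpha\pa_{\bar y}^\beta F(x,y_\nu(x))=0
\quad\text{for small }x\in S_\nu .
\end{equation}
The operators $\pa_y$ commute with $\overline X$, so $\pa_y^\alpha F$
satisfies the same hypotheses as $F$. We may therefore take $\alpha=0$.

Assume \eqref{jets} for $1\le|\beta|<m$, and let $G_\nu(x)$ be the vector of
the values $\pa_{\bar y}^\beta F(x,y_\nu(x))$ with $|\beta|=m$. Apply
$\pa_{\bar y}^\beta$ to $\overline XF=0$ and restrict to $y=y_\nu(x)$. The
terms of order less than $m$ drop out, and $\overline X$ acts on this curve as
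$\bar x^{p+1}\pa/\pa\bar x$. We obtain
$\pa G_\nu/\pa\bar x=\overline{C_\nu}G_\nu$, where the entries of
$x^{p+1}C_\nu$ are fixed linear combinations of those of
$\pa_yf(x,y_\nu(x))$. Hence the $C_\nu$ have a common asymptotic expansion.

Condition (2) of Proposition \ref{unique} follows from
Proposition \ref{formal}. Condition (3), with $k=p$, holds because $F$ is
$\mathcal C^{m+1}$ near $0$. Thus the $G_\nu$ vanish near $0$, and
\eqref{jets} follows by induction.

By Taylor's formula, for every $N$ and all $(x,y)$ close enough to $0$ with
$x\in S_\nu$,
\begin{equation}\label{flat}
|\pa_{\bar y}F(x,y)|\le C_N|y-y_\nu(x)|^N .
\end{equation}

\subsection{Complex analyticity along one integral curve}\label{one}
Let $y^0(\zeta)$ be a solution in $\Delta$ defined for all large negative
$\zeta$, for some branch $x(\zeta)$. We show that $F$ is holomorphic near
some of its points. As in \cite{JKS}, we differentiate with respect to the
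conjugate initial data.

The corresponding ray in the $x$-plane ends in some $S_\nu$. By (C),
$y^0-y_\nu$ is exponentially small, so $y^0=O(|\zeta|^{-1/p})$. Continue
$x(\zeta)$ to the left half-plane. Put $\delta=1/(2np)$ and
$$
y=D(\zeta)\eta,\qquad
D(\zeta)=\operatorname{diag}\big((-\zeta)^{-(n+j)\delta}\big)_{j=1}^{n-1}.
$$
We have $f=Ay+O(|x|+|y|^2)$ and $D^{-1}A'D=O(|\zeta|^{-\delta})$. Also
$\|D\|\le|\zeta|^{-(n+1)\delta}$ and $\|D^{-1}\|\le|\zeta|^{(2n-1)\delta}$ for
$|\zeta|\ge1$. Therefore \eqref{ode} becomes
$$
d\eta/d\zeta=\Lambda\eta+O(|\zeta|^{-\delta}),
$$
uniformly for $|\eta|\le1$ and $\Re\zeta\le-R$, with $R$ large. Moreover
$|D(-R)^{-1}y^0(-R)|=O(R^{-\delta})$, which is less than $1$ for large $R$.

Let $\kappa=1-\delta/2$ and $\zeta(\omega)=-R-\omega-\omega^\kappa$ for
$\Re\omega\ge0$. On a ray $\omega=se^{i\varphi}$, $|\varphi|\le\pi/2$, the
velocity $\dot\zeta=d\zeta/ds$ satisfies
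$$
-\Re\dot\zeta\ge\kappa s^{\kappa-1}\cos(\kappa\pi/2),\qquad
|\dot\zeta|\le1+\kappa s^{\kappa-1}.
$$
Since $|\zeta|\ge\max(s,1)$, this gives
$-\Re\dot\zeta\ge c|\dot\zeta||\zeta|^{-\delta/2}$. On $|\eta|=1$ we conclude
that
$$
d|\eta|^2/ds\le|\dot\zeta|\big(-c|\zeta|^{-\delta/2}+C|\zeta|^{-\delta}\big)<0
$$
if $R$ is large. Thus the solution with $\eta(-R)=\eta_0$, $|\eta_0|<1$,
continues along all these rays. We obtain a holomorphic map
$(\eta_0,\omega)\mapsto(x(\zeta(\omega)),y(\eta_0,\omega))$ from
$\{|\eta_0|<1,\ \Re\omega>0\}$ into $\Delta$.

Let $K$ be the pull-back of $F$ by this map. It is holomorphic in $\omega$,
and so is
$$
\frac{\pa K}{\pa\bar\eta_{0,j}}
=\sum_l\frac{\pa F}{\pa\bar y_l}\,
\overline{\Big(\frac{\pa y_l}{\pa\eta_{0,j}}\Big)} .
$$
For fixed $\eta_0$ this function is bounded, by the Cauchy estimates. For
$\omega>0$, the number $\zeta(\omega)$ is real and less than $-\omega$. By (C)
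and \eqref{flat}, the function is $O(e^{-N\omega})$ there for every $N$.
Lemma \ref{half} shows that it vanishes, so $K$ is holomorphic. Our map is
locally biholomorphic at real $\omega>0$, which proves the assertion.

\subsection{Complex analyticity near the origin}
Let $0<|x_0|\le r'/2$ and $|y_0|\le r$, and let $\zeta_0$ correspond to $x_0$.
Suppose that $\Im\zeta_0\ge0$; the other case is symmetric. Move $\zeta$ from
$\zeta_0$ in the direction $e^{3\pi i/4}$ until $\Re\zeta=-2|\zeta_0|$. Then
move in the direction $e^{-3\pi i/4}$ to the real axis, and follow it to
$-\infty$. On this path $|\zeta|\ge|\zeta_0|/\sqrt2$, so $|x|\le r'$. By (C),
the solution through $(x_0,y_0)$ stays in $\Delta$.

By Section \ref{one} and Lemma \ref{prop}, $F$ is holomorphic near
$(x_0,y_0)$. By continuity $\bar\pa F=0$ also on $\{x=0\}$ near $0$.
\hfill$\Box$

\section{Proof of Theorem \ref{alldim}(2)}\label{snd}

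The examples of \cite[Section 7]{KPS} use functions of the type
$\exp(-\zeta^b)$, $b>1$, on the leaves of a linear field. We shall integrate
such a function along a real flow. No linearization is needed.

\subsection{A cross-section}
Multiply $X$ by a constant so that no eigenvalue is purely imaginary and real
parts of both signs occur. This is possible because $X$ is not aligned.
Choose coordinates $(u,v)$ in which the stable and unstable manifolds are
$\{u=0\}$ and $\{v=0\}$. Then $Xu$ and $Xv$ are obtained from $u$ and $v$ by
multiplication with holomorphic matrices.

Let $\xi$ and $\xi'$ be the real fields generating the flow $\Phi_\zeta$ of $X$
in real and in imaginary time. Put $s_1=-\log|u|$ and $s_2=-\log|v|$. With
adapted Hermitian norms, and after a dilation, we have
$$
\xi s_1\le-c,\qquad \xi s_2\ge c,\qquad |\xi s_j|+|\xi's_j|\le C
$$
on $M=\{0<|u|<1,\ 0<|v|<1\}$. Let $\Sigma=\{s_1=s_2\}\subset M$, and write $s$
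for the common value of $s_1$ and $s_2$ on $\Sigma$.

Every orbit of $\xi$ in $M$ crosses $\Sigma$ exactly once, transversally. So
$p=\Phi_{\tau(p)}(P(p))$ with smooth maps $\tau\colon M\to\RR$ and
$P\colon M\to\Sigma$. Along the segment from $p$ to $P(p)$, both $s_j$ stay
between $s_1(p)$ and $s_2(p)$. Furthermore
\begin{equation}\label{tau}
|\tau(p)|+s_1(p)+s_2(p)\le Cs(P(p)).
\end{equation}

Let $U=\{|u|<1/2,\ |v|<1/2\}$. Choose a cutoff $\varrho$ that equals $1$ near
$\overline U$ and has compact support in $\{|u|<1,\ |v|<1\}$. Set
$$
\beta=-\frac{\xi'(s_1-s_2)}{\xi(s_1-s_2)},\qquad W=\varrho\,(\xi'+\beta\xi).
$$
The function $\beta$ is bounded, $W$ is tangent to $\Sigma$, and $|Ws|\le C$.
Hence $W$ has a complete flow $\Psi_t$ on $\Sigma$. For $q\in\Sigma$ and
$p\in M\cap U$, define
$$
h(q,t)=\int_0^t\beta(\Psi_{t'}q)\,dt',\qquad
Z(p,t)=h(P(p),t)+it-\tau(p).
$$
For $q\in\Sigma\cap U$ and small $t$ we have $\Psi_tq=\Phi_{h(q,t)+it}(q)$.
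Since $P(M\cap U)\subset U$, it follows for small $\zeta$ that
$\tau(\Phi_\zeta p)=\tau(p)+\Re\zeta-h(P(p),\Im\zeta)$ and
\begin{equation}\label{cocycle}
P(\Phi_\zeta p)=\Psi_{\Im\zeta}P(p),\qquad
Z(\Phi_\zeta p,t)=Z(p,t+\Im\zeta)-\zeta .
\end{equation}

\subsection{The solutions}
Fix $q_0\in\Sigma\cap U$ and a compact neighborhood $Q$ of $q_0$ in $\Sigma$.
Suppose that $\Psi_tP(p)\in Q$. Then $s\le C(1+|t|)$ on the orbit of $W$ from
$P(p)$ to that point. By \eqref{tau},
\begin{equation}\label{cone}
s_1(p)+s_2(p)+|\Re Z(p,t)|\le C_1(1+|t|),\qquad \Im Z(p,t)=t .
\end{equation}
For $\mu\in\CC$, put $R=C_1+1$ and
$$
K(\zeta)=\exp\big(\mu\zeta-(R^2-\zeta^2)^{b/2}\big).
$$
This is holomorphic off the real rays $|\zeta|\ge R$. On the set
$|\Re\zeta|\le C_1(1+|\Im\zeta|)$, the argument of $R^2-\zeta^2$ stays away
from $\pm\pi$. So if $b>1$ is close to $1$, then $K$ and each of its
derivatives are $O(\exp(-c|\Im\zeta|^b))$ on that set. For
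$\chi\in\mathcal C_c^\infty(\operatorname{int}Q)$, define
$$
F(p)=\int_\RR K(Z(p,t))\,\chi(\Psi_tP(p))\,dt,\qquad p\in M\cap U .
$$
By \eqref{cocycle},
$F(\Phi_\zeta p)=\int K(Z(p,t)-\zeta)\chi(\Psi_tP(p))\,dt$ for small $\zeta$.
This is holomorphic in $\zeta$.

We estimate the derivatives of $F$. The derivatives of order $k$ of $s_j$,
$\beta$ and $W$ are $O(e^{C_k(s_1+s_2)})$. The first derivatives of $W$ are
bounded at points of $\Sigma$, because
$|d\beta|\le C(|u|^{-1}+|v|^{-1})$ and $|\xi|\le C(|u|+|v|)$. Apply Gronwall's
inequality to the variational equations of $\xi$ and $W$, and differentiate
the equation $(s_1-s_2)(\Phi_{-\tau}p)=0$ implicitly. On the support of the
integrand, the $p$-derivatives of order $k$ of $Z(p,t)$ and $\Psi_tP(p)$ are
then $O(e^{C_k(1+|t|)})$. Hence $F$ is smooth, and by \eqref{cone} its
derivatives of order $k$ are bounded by
$$
C_k\int_{C_1(1+|t|)\ge s_1(p)+s_2(p)}e^{C_k|t|-c|t|^b}\,dt
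=O\big((|u||v|)^N\big)\quad\text{for every }N .
$$
Extended by zero, $F$ is therefore a smooth solution of $\overline XF=0$ on
$U$, flat at $0$.

It remains to arrange that $F(q_0)\ne0$. The number $F(q_0)$ is the integral
of $\chi$ against the image of the measure $K(Z(q_0,t))\,dt$ under
$t\mapsto\Psi_tq_0$. If this map is injective, the image measure is nonzero
near $q_0$. Otherwise the orbit has a least period $T>0$. The image measure
then has a continuous density on the orbit near $q_0$, whose value at $q_0$ is
$\sum_{m\in\mathbb Z}K(m\omega)$ with $\omega=Z(q_0,T)\ne0$. This is a Laurent
series in $e^{\mu\omega}$ with nonzero coefficients, so it is nonzero for some
$\mu$. In both cases a suitable $\chi$ exists. Letting $q_0\to0$ and applying
Lemma \ref{baire} completes the proof. \hfill$\Box$

\section{Flat solutions in dimension two}\label{stwo}

\begin{prop}\label{exist}
Let $n=2$, and suppose that a reduction $\pi$ of $X$ has no dicritical
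component, no node and no saddle-node. Then there are a ball $B'$ centered at
$0$ and a complex curve $\Gamma\ni0$ with the following property. For each
$q\in B'\setminus\Gamma$, some $F\in\mathcal C^\infty(B')$, flat along
$\Gamma$, satisfies $\overline XF=0$ and $F(q)\ne0$.
\end{prop}

We combine H\"ormander's $L^2$ method \cite{Hor} with a smoothing iteration.
The use of large weights to gain derivatives, followed by an approximation
argument, goes back to Kohn \cite{Kohn}. For the solvability of operators like
$\overline X$ away from their zeros, see \cite[Section 7]{DH}. The weight
of Lemma \ref{weight} lets us work up to the singular point.

\subsection{Logarithmic charts}
Let $D$ be the union of $E$ and the invariant curves through the singular
points on $E$. After a dilation, $D$ is a normal crossing divisor over a
neighborhood of the closed unit ball $\overline B$, and its corners are exactly
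the singular points of the foliation. By the Camacho-Sad theorem \cite{CS},
$X$ has an invariant curve through $0$. So $\Gamma=\pi(D)$ is a curve
$\{\phi=0\}$, and $\phi\circ\pi$ vanishes exactly on $D$. We identify
$M=B\setminus\Gamma$ with $\pi^{-1}(B)\setminus D$.

Cover $\pi^{-1}(\overline B)$ by finitely many charts $U_i$ with coordinates
$(x,y)$ and generator $Y$ of the foliation. Each is taken relatively compact in
a larger chart of one of the following kinds.
\begin{itemize}
\item \emph{Corner charts:} $D=\{xy=0\}$ and $Y$ has the form \eqref{corner},
with $a$ nowhere zero. Put $w=(\log x,\log y)$.
\item \emph{Regular charts:} $Y=\pa_x$, and $D=\{y=0\}$ or $D=\varnothing$. Put
$w=(x,\log y)$ or $w=(x,y)$ respectively, and $a=0$.
\end{itemize}
In all cases $Y=\pa_{w_1}+a\pa_{w_2}$. The $\pa_{w_j}$ form a frame for the
vector fields tangent to $D$. Hence the transitions between the coordinates $w$
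have bounded derivatives of every positive order. In each chart $X=\mu Y$, and
both $\mu$ and the Jacobian of $\pi$ are units times Laurent monomials in the
local equations of the components of $D$.

\subsection{The weight}
Scale $\phi$ so that $s_0=-\log|\phi|\ge1$ on $M$. We need a second function
$s_1\ge1$ such that $-i\pa\bar\pa s_1$ extends to a K\"ahler form near
$\pi^{-1}(\overline B)$.

Start from $|z|^2$. At each blow-up, add a small positive multiple of
$\log(|x|^2+|y|^2)$ times a cutoff, in coordinates centered at the point blown
up. As usual, this gives a K\"ahler potential $\psi_0$ with logarithmic poles
along $E$. Put
$$
s_1=\mathrm{const}-\psi_0-\sum_l\delta_l\log\|\sigma_l\| .
$$
Here $\sigma_l$ is the canonical section of $\mathcal O(D_l)$ for the component
$D_l$ of $D$, with any smooth metric, and the $\delta_l>0$ are small and
generic. Up to smooth functions we have, in a corner chart,
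\begin{equation}\label{mn}
\begin{aligned}
s_0&=-m_1\log|x|-m_2\log|y|,\\
s_1&=-n_1\log|x|-n_2\log|y|,
\end{aligned}
\qquad m_j,n_j>0,\quad m_1n_2\ne m_2n_1 .
\end{equation}
Similar formulas hold in regular charts, and $s_0$ and $s_1$ are comparable.

Let $\vartheta=(-X\overline Xs_1)^{1/2}$ and $L=\vartheta^{-1}\overline X$. In a
chart, put $\theta=(-Y\overline Ys_1)^{1/2}$. Then $L=\kappa\overline Y$ with
$\kappa=\bar\mu/(|\mu|\theta)$. Up to a constant, $\theta$ is the K\"ahler
length of $Y$. So it is comparable to $1$ in regular charts and to $|x|+|y|$ in
corner charts. For derivatives $\pa^\alpha$ of positive order in $w,\bar w$,
it follows that
\begin{equation}\label{bounds}
|\pa^\alpha s_j|\le C_\alpha,\qquad
|\pa^\alpha\kappa^{\pm1}|\le C_\alpha|\kappa|^{\pm1},\qquad
|\pa^\alpha\chi|\le C_\alpha\theta ,
\end{equation}
where $\chi$ is any fixed function smooth on $\overline{U_i}$, such as $a$.

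\begin{lem}\label{weight}
If $b>1$ is close to $1$, then $V=(s_0s_1)^{b/2}$ satisfies
$X\overline XV\le0$ on $M$.
\end{lem}

\begin{proof}
Work in a chart and put $\beta_j=Ys_j/s_j$, so that $|\beta_j|\le C/s_0$. Since
$Y\overline Ys_0=0$, a computation gives
$$
\frac{Y\overline YV}{V}=\frac b2\Big((b-1)(|\beta_0|^2+|\beta_1|^2)
-\frac b2|\beta_0-\beta_1|^2-\frac{\theta^2}{s_1}\Big).
$$
It suffices to show that $s_0^2|\beta_0-\beta_1|^2+s_0\theta^2$ has a positive
lower bound.

Suppose that it tends to $0$ along a sequence. Then $\theta\to0$, so the
sequence tends to a corner. Passing to a subsequence, we may assume that
$(\log|x|,\log|y|)/\log|xy|$ converges to $(P,Q)$, where $P,Q\ge0$ and $P+Q=1$.
By \eqref{mn}, $2\log|xy|\,(\beta_0-\beta_1)$ converges to
$$
\frac{m_1+m_2\lambda}{m_1P+m_2Q}-\frac{n_1+n_2\lambda}{n_1P+n_2Q}
=\frac{(m_1n_2-m_2n_1)(Q-\lambda P)}{(m_1P+m_2Q)(n_1P+n_2Q)} .
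$$
This limit must be zero. But $Q=\lambda P$ forces $\lambda\in[0,\infty)$, a
contradiction.
\end{proof}

Fix such a $b$. The function $V$ is comparable to $s_1^b$, so $e^{\sigma V}$
dominates every power of $e^{s_1}$ when $\sigma>0$. For $1/2\le\sigma\le1$ and
$\tau\ge0$, put
$$
M_\sigma=M\cap\{|z|<\sigma\},\qquad
\|u\|_{\sigma,\tau}=\|u\,e^{\sigma V+\tau s_1}\|_{L^2(M_\sigma)},
$$
using Lebesgue measure on $\CC^2$.

\begin{lem}\label{ltwo}
If $\tau>0$ and $\|g\|_{\sigma,\tau}<\infty$, then $Lv=g$ has a solution on
$M_\sigma$ with $\|v\|_{\sigma,\tau}\le\tau^{-1/2}\|g\|_{\sigma,\tau}$.
\end{lem}

\begin{proof}
Let $\psi=-2\sigma V-2\tau s_1$. Lemma \ref{weight} gives
$X\overline X\psi\ge\tau\vartheta^2$. The formal adjoint of $\overline X$ in
$L^2(e^{-\psi})$ is $\overline X^*=-X-\operatorname{div}X+X\psi$. Since $X$ and
$\operatorname{div}X$ are holomorphic,
$[\overline X,\overline X^*]=X\overline X\psi$. Hence, for test functions
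$\varphi$ on $M_\sigma$,
$$
\|\overline X^*\varphi\|^2\ge\tau\|\vartheta\varphi\|^2,\qquad
|\langle\varphi,\vartheta g\rangle|\le\tau^{-1/2}\|g\|\,\|\overline X^*\varphi\| .
$$
The Hahn-Banach theorem now yields $v$ with $\overline Xv=\vartheta g$ and the
stated bound.
\end{proof}

\subsection{Smoothing}
Fix a smooth partition of unity $\chi_i$ on $\pi^{-1}(\overline B)$, compactly
supported in the $U_i$. Using the coordinates $w$ of $U_i$ in the $i$-th term,
define
$$
[u]_j=\sum_i\chi_i\sum_{|\alpha|\le j}|\pa^\alpha u|,\qquad
\|u\|_{k,\eps;\sigma,\tau}=\sum_{j\le k}\eps^j\|[u]_j\|_{\sigma,\tau}.
$$
We omit $\tau$ when it is zero.

\begin{lem}\label{smooth}
There is $A>0$ with the following property. For each integer $K\ge1$ and small
$\eps$, there are linear operators $S_\eps,\tilde S_\eps,R_\eps$ from
$L^2_{\rm loc}(M_\sigma)$ to $\mathcal C^\infty(M_{\sigma-A\eps})$ such that
$$
LS_\eps v=\tilde S_\eps Lv+R_\eps v
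\quad\text{whenever } v,Lv\in L^2_{\rm loc}(M_\sigma).
$$
If $\tau\eps\le1$, and $S$ denotes $S_\eps$ or $\tilde S_\eps$, then
\begin{align}
\|[Sv]_j\|_{\sigma-A\eps,\tau}&\le C\eps^{l-j}\|[v]_l\|_{\sigma,\tau}
&&(l\le j),\label{sa}\\
\|[Sv-v]_j\|_{\sigma-A\eps,\tau}&\le C\eps^{l-j}\|[v]_l\|_{\sigma,\tau}
&&(j\le l\le K),\label{sb}\\
\|[R_\eps v]_j\|_{\sigma-A\eps,\tau}&\le C\eps^{-j}\|v\|_{\sigma,\tau}.
\label{sc}
\end{align}
The constant $C$ depends on $K$ and $j$, but not on $\eps,\sigma,\tau$.
\end{lem}

\begin{proof}
Consider a translation $p\mapsto p'$ of length at most $\eps$ in the
coordinates $w$, near the support of $\chi_i$. It moves the image point in $B$
by $O(\eps)$. By \eqref{bounds}, it changes $s_1$ and $\log V$ by $O(\eps)$. So,
for large $A$, it maps points of $M_{\sigma-A\eps}$ into $M_\sigma$, and
$$
(\sigma-A\eps)V(p)+\tau s_1(p)\le\sigma V(p')+\tau s_1(p')+C .
$$
It changes $\theta$, $\kappa$ and the density of Lebesgue measure by bounded
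factors. Such translations are therefore uniformly bounded from
$\|\cdot\|_{\sigma,\tau}$ to $\|\cdot\|_{\sigma-A\eps,\tau}$.

Take a smooth $\rho$ supported in the unit ball of $\CC^2$, with integral $1$
and vanishing moments of orders $1,\dots,K$. Put
$\rho_\eps=\eps^{-4}\rho(\cdot/\eps)$. With convolutions in the coordinates
$w$, and with $\kappa_i,Y_i$ denoting $\kappa,Y$ in $U_i$, set
\begin{gather*}
S_\eps v=\sum_i\rho_\eps*(\chi_iv),\qquad
\tilde S_\eps v=\sum_i\kappa_i\,\rho_\eps*(\kappa_i^{-1}\chi_iv),\\
R_\eps v=\sum_i\kappa_i\Big(\rho_\eps*(v\,\overline{Y_i}\chi_i)
+[\overline{Y_i},\rho_\eps*](\chi_iv)\Big).
\end{gather*}
The stated identity is Leibniz's rule. Estimates \eqref{sa} and \eqref{sb}
follow from Taylor's formula, Minkowski's inequality, \eqref{bounds} and the
bound on translations.

For \eqref{sc}, integration by parts shows that $[\overline{Y_i},\rho_\eps*]$
has the kernel
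$$
\big(\overline{a(w)}-\overline{a(w')}\big)(\pa_{\bar w_2}\rho_\eps)(w-w')
+(\pa_{\bar w_2}\bar a)(w')\,\rho_\eps(w-w').
$$
It is supported in $|w-w'|\le\eps$. By \eqref{bounds}, its $w$-derivatives of
order $j$ are $O(\theta\eps^{-4-j})$. Also $\overline{Y_i}\chi_i=O(\theta)$. In
both terms the factor $\theta$ cancels $|\kappa_i|=1/\theta$, and \eqref{sc}
follows.
\end{proof}

\begin{prop}\label{solve}
Let $K\ge3$ and $1/2\le\sigma'<\sigma\le1$. There is $C$ such that, for all small
$\eps$ and all $g$ with $\|g\|_{K,\eps;\sigma}<\infty$, the equation $Lu=g$ has a
solution on $M_{\sigma'}$ with
$$
\|u\|_{K-2,\eps;\sigma'}\le C\|g\|_{K,\eps;\sigma}.
$$
\end{prop}

\begin{proof}
Let $N\ge2$, to be chosen, and put $\tau=N^{2K}$. Set $\eps_m=\eps N^{-m}$,
$\sigma_0=(\sigma+\sigma')/2$ and $\sigma_{m+1}=\sigma_m-A\eps_{m+1}$. For small
$\eps$ we have $\tau\eps\le1$, and every $\sigma_m$ exceeds $\sigma'$.

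Let $g_0=g$. Given $g_m$, solve $Lv_m=g_m$ on $M_{\sigma_m}$ by
Lemma \ref{ltwo}, and put
$$
u_m=S_{\eps_{m+1}}v_m,\qquad
g_{m+1}=g_m-Lu_m=(1-\tilde S_{\eps_{m+1}})g_m-R_{\eps_{m+1}}v_m .
$$
Write $e_m=\|g_m\|_{K,\eps_m;\sigma_m,\tau}$. By \eqref{sb} with $l=K$, and by
\eqref{sc},
$$
e_{m+1}\le C_0(N^{-K}+\tau^{-1/2})e_m=2C_0N^{-K}e_m ,
$$
where $C_0$ depends only on $K$. Choose $N\ge2C_0$. Then
$e_m\le N^{(1-K)m}e_0$. Also $e_0\le C\|g\|_{K,\eps;\sigma}$, because
$\tau s_1\le(\sigma-\sigma_0)V+C$. By \eqref{sa},
$$
\eps^j\|[u_m]_j\|_{\sigma'}\le CN^{j(m+1)}N^{(1-K)m}e_0 .
$$
This is summable in $m$ for $j\le K-2$. Since $g_m\to0$, the sum $u=\sum u_m$
is the required solution.
\end{proof}

\subsection{Proof of Proposition \ref{exist}}
Let $H^k_\sigma$ be the space with norm $\|\cdot\|_{k,1;\sigma}$. In real
dimension four, elements of $H^3_\sigma$ are continuous, and point evaluations
are bounded.
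\medskip

\noindent\textbf{Claim.} \emph{Let $k\ge5$ and $1/2\le\sigma'<\sigma\le1$. Every
solution $F\in H^k_\sigma$ of $LF=0$ is a limit in $H^{k-2}_{\sigma'}$ of
solutions belonging to $H^{k+1}_{\sigma'}$.}
\smallskip

Take $K=k+3$ and $\sigma'<\sigma_2<\sigma_1<\sigma$. For small $\eps$, the
function $F_\eps=S_\eps F$ satisfies
$$
\|[F_\eps-F]_j\|_{\sigma_1}\le C\eps^{k-j}\ \ (j\le k),\qquad
\|[F_\eps]_j\|_{\sigma_1}\le C\eps^{k-j}\ \ (j\ge k).
$$
We have $[Lu]_j\le Ce^{Cs_1}[u]_{j+1}$, and the factor $e^{Cs_1}$ is absorbed on
passing from $\sigma_1$ to $\sigma_2$. Thus $g=LF_\eps=L(F_\eps-F)$ satisfies
$\|g\|_{K,\eps;\sigma_2}\le C\eps^{k-1}$. Proposition \ref{solve} gives $u$ with
$Lu=g$ and $\|u\|_{k+1,\eps;\sigma'}\le C\eps^{k-1}$. Then $F_\eps-u$ is a
solution in $H^{k+1}_{\sigma'}$, and its distance from $F$ in
$H^{k-2}_{\sigma'}$ is $O(\eps)$. This proves the Claim.
\medskip

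Let $B'=\{|z|<1/2\}$ and $q\in B'\setminus\Gamma$. Choose an affine holomorphic
function $\ell$ with $\ell(q)=0$ and $X\ell(q)\ne0$. Complete it by a local first
integral $t$ to coordinates centered at $q$. Let $\chi=\chi'(\ell)\chi''(t)$ be a
cutoff supported near $q$, with both factors equal to $1$ near $0$. Then $L\chi$
vanishes near $\{\ell=0\}$, so $L\chi/\ell\in\mathcal C_c^\infty(M)$.

Fix numbers $1>\sigma_5>\sigma_6>\cdots>3/4$. Proposition \ref{solve}, with
$K=7$, gives $u\in H^5_{\sigma_5}$ with $Lu=L\chi/\ell$. The function
$F_5=\chi-\ell u$ satisfies $LF_5=0$ and $F_5(q)=1$. By the Claim there are
solutions $F_k\in H^k_{\sigma_k}$ with
$$
\|F_{k+1}-F_k\|_{k-2,1;\sigma_{k+1}}\le2^{-k},\qquad
|F_{k+1}(q)-F_k(q)|\le2^{-k}.
$$
Their limit $F$ lies in every $H^j_{3/4}$, and satisfies $LF=0$ and $F(q)\ne0$.

Apply Sobolev's inequality on $w$-balls of a fixed small radius. On such a ball
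$V$ varies by a factor of at most $2$, and the density of Lebesgue measure is at
least $e^{-Cs_1}$. We get $[F]_j\le C_je^{Cs_1-V/4}$ on $M_{1/2}$. The fields
$\pa/\pa z_j$ are combinations of the $\pa_{w_l}$ with meromorphic coefficients
having poles only on $D$. Since $b>1$, every Euclidean derivative of $F$ is
therefore $O(|\phi|^N)$ for every $N$. Extended by zero, $F$ is smooth on $B'$
and flat along $\Gamma$. \hfill$\Box$

\section{Proof of Theorem \ref{main}}\label{smain}

Clearly (a) implies (b). If (c) fails, then Proposition \ref{exist} and
Lemma \ref{baire} show that (b) fails.

Assume (c), and let $F\in\mathcal C^\infty(0)$ satisfy $\overline XF=0$. The
function $\tilde F=F\circ\pi$ is $\mathcal C^2$ near $E$, and of class
$\mathcal C^\infty(p)$ at every $p\in E$. By continuity it satisfies
$\overline Y\tilde F=0$ for each local generator $Y$ of the lifted foliation. Let
$H$ be the set of points of $E$ near which $\tilde F$ is holomorphic.

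\subsection{The set $H$ is not empty}
Every node belongs to $H$ by Theorem \ref{jks}, and every saddle-node by
Theorem \ref{alldim}(1).

Every dicritical component is contained in $H$. The argument is like the one
used for transversal discs in \cite{JKS13}. By Proposition \ref{formal}, the
Taylor series of $\tilde F$ at each point of the component contains no conjugate
variables. Choose coordinates in which the component is $\{x=0\}$ and $Y=\pa_x$.
Then $\pa\tilde F/\pa\bar y$ is holomorphic in $x$ and flat along $\{x=0\}$, so it
vanishes.

Thus (c) gives $H\ne\varnothing$.

\subsection{Propagation along the divisor}
Let $E'$ be an invariant component meeting $H$. The set $H$ is open in $E$, and
the points of $E'$ where the foliation is regular form a single leaf. By
Lemma \ref{prop}, they all belong to $H$.

Let $p\in E'$ be a singular point that is neither a node nor a saddle-node. We
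pass through $p$ by a classical saturation argument (cf.\ \cite{MM}, \cite{CR}).
Choose the coordinates \eqref{corner} so that $E'=\{y=0\}$. Since
$\lambda\notin[0,\infty)$, there is $\gamma\in\CC$ with
$\Re\gamma>0>\Re(\gamma a)$ near $p$. For small $r$, and then small $r'$, the
function $\tilde F$ is holomorphic near $\{|x|=r,\ |y|\le r'\}$.

The real-time flow of $\gamma Y$ increases $|x|$ exponentially and does not
increase $|y|$. It carries every point with $0<|x|\le r$ and $|y|\le r'$ into the
set above. By Lemma \ref{prop}, $\tilde F$ is holomorphic near $p$ off $\{x=0\}$.
By continuity of $\bar\pa\tilde F$, we have $p\in H$.

So each component of $E$ that meets $H$ is contained in $H$. Since $E$ is
connected, $H=E$. As $\pi$ is proper, $F$ is holomorphic on a punctured
neighborhood of $0$, and by continuity also at $0$. This proves (a).
\hfill$\Box$

\begin{rem}
Theorem \ref{main} also decides the case of a nonzero field on $(\CC^2,0)$ with
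non-isolated zeros. Dividing $X$ by the greatest common divisor of its components
does not change the $\mathcal C^1$ solutions of $\overline XF=0$. If the quotient
vanishes at $0$, the theorem applies. If it does not, the conjugate of a
nonconstant local first integral shows that $X$ is not a Forelli field.
\end{rem}

\begin{rem}
The hypothesis of an isolated zero cannot be dropped from
Theorem \ref{alldim}(1), as $X=y\pa_y$ and $F=\bar x$ show. We do not know whether
the converse of Theorem \ref{alldim}(1) holds when $n\ge3$ and $0$ is a simple
eigenvalue. The construction of Section \ref{snd} does not apply there, because
real orbits may leave the domain in the center direction without meeting
$\Sigma$.
\end{rem}

\end{document}
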